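\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathbb I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\sE}{\mathsf E}
\newcommand{\sH}{\mathsf H}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sT}{\mathsf T}
\newcommand{\sW}{\mathsf W}
\newcommand{\tU}{\tilde U}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Navier-Stokes equations on freely moving surfaces]{On the Navier-Stokes equations on freely moving surfaces: global existence and stability}
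\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a closed, incompressible, viscous surface with inertia and bending stiffness that moves freely in $\R^3$. We prove global existence and stability near every strict local minimizer of the energy, for any genus and any angular momentum, provided the Gauss curvature does not vanish along an entire geodesic. For nondegenerate equilibria satisfying a rigidity condition, stability is shown to be equivalent to nonnegativity of the second variation. In particular, every solution that starts near a stable round sphere at rest converges exponentially to a surface of revolution carrying a Killing field, and toroidal vesicles of least Willmore energy are stable. The normal motion is dispersive, and viscosity acts on it only through a degenerate term of order zero. The proofs rest on averaging this term along the geodesic flow.
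\end{abstract}

\maketitle

\section{Introduction}
Let $\Sigma=\Sigma(t)$ be a family of closed, connected surfaces embedded in $\R^3$, made of an incompressible viscous fluid. The fluid velocity $u$ need not be tangential, and the surface is carried along by it. Such \emph{fluid deformable surfaces} serve as models for lipid membranes, see \cite{ArDe09,HZE07,JOR18,KLG17,RNV20}.

We write $\nu$ for the outer unit normal, $\cP_\Sigma$ for the tangential projection, $L=-\nabla_\Sigma\nu$ for the Weingarten map, $\kappa={\rm tr}\,L$ for the sum of the principal curvatures and $K$ for their product. The stress is of \emph{Boussinesq-Scriven} type,
$$
\cT_\Sigma=2\mu_s\cD_\Sigma(u)-\pi\cP_\Sigma,\qquad
\cD_\Sigma(u)=\tfrac12\cP_\Sigma\big(\nabla_\Sigma u+[\nabla_\Sigma u]^{\sf T}\big)\cP_\Sigma ,
$$
with viscosity $\mu_s>0$ and pressure $\pi$. Bending is resisted by the \emph{Canham-Helfrich energy}
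$$
\sW(\Sigma)=\frac\beta2\int_\Sigma(\kappa-\kappa_0)^2\,d\Sigma,\qquad \beta>0,\quad \kappa_0\in\R,
$$
whose $L_2$-gradient is $\sW'=\beta\big(\Delta_\Sigma\kappa+|L|^2(\kappa-\kappa_0)-\frac12\kappa(\kappa-\kappa_0)^2\big)$. With the density $\varrho>0$, the material derivative $D_t$ and the normal velocity $V_\Sigma$ of the surface, the equations of motion are
\begin{equation}\label{NS}
\begin{aligned}
\varrho D_tu-\dv_\Sigma\cT_\Sigma+(\sW'+q)\nu&=0&&\text{on }\Sigma(t),\\
\dv_\Sigma u&=0&&\text{on }\Sigma(t),\\
V_\Sigma&=(u|\nu)&&\text{on }\Sigma(t),\\
(\Sigma(0),u(0))&=(\Sigma_0,u_0).
\end{aligned}
\end{equation}
We treat two versions at once. Either $q=0$, or $q=q(t)$ is the Lagrange multiplier that keeps the enclosed volume fixed. Accordingly, \emph{the constraints} are either the area, or the area and the volume.

If the surface is held fixed and only the tangential equation is retained, one obtains the surface Navier-Stokes equations. Pr\"uss, Simonett and Wilke \cite{PSW21} proved that their equilibria are the Killing fields, that each of these is stable, and that nearby solutions converge exponentially. Our aim is the corresponding theory for \eqref{NS}.

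The main obstacle is that \eqref{NS} is not parabolic. The normal motion obeys a quasilinear plate equation, which on a compact surface provides neither smoothing nor dispersive decay. Moreover, $\cD_\Sigma(u)$ contains no derivative of the normal velocity, and a flat sheet oscillates without loss of energy in the linear approximation. Damping is therefore an effect of curvature. We shall see that a short bending wave is damped through a term of order zero whose strength is measured by $|L\tau|^2$, where $\tau$ is the unit tangent of its crests. This quantity has zeros unless $K>0$ everywhere. It turns out to be enough that it does not vanish along an entire geodesic.

\medskip
The paper is organized as follows. In Section 2 we derive the energy identity and the conservation laws. The role of the Killing fields is taken by \emph{permanent rotations}, which are the critical points of the bending energy augmented by a centrifugal term.

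In Section 3 we transform \eqref{NS} to a fixed surface and construct a Lyapunov functional for the derivatives of highest order. It yields existence and uniqueness, together with exponential decay of a high Sobolev norm up to terms of lower order.

Section 4 contains the main results, both under the condition on geodesics just described. Theorem \ref{thm:global} states that every strict local minimizer is stable, so that all nearby solutions exist globally. It requires no convexity, no symmetry, no nondegeneracy and no smallness of the rotation. Theorem \ref{thm:conv} concerns nondegenerate equilibria that satisfy a rigidity condition. They are stable if and only if the second variation is nonnegative, and nearby solutions then converge exponentially to a permanent rotation. If the equilibrium is at rest and is not a sphere, this convergence is proved for data with zero angular momentum. We verify the hypotheses for spheres and for toroidal vesicles. We make no claim about solutions far from equilibrium.

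\medskip
Let us relate these results to earlier work. On a fixed two-dimensional surface all solutions are global and converge \cite{SiWi22}. Surfaces with prescribed motion are treated in \cite{ORZ22}. For free surfaces with inertia, local well-posedness was proved by Wang, Zhang and Zhang \cite{WZZ12} for the model of \cite{HZE07}, and recently by Abels, Liu and Poiatti \cite{ALP26}. We know of no earlier theorem on global existence or nonlinear stability for \eqref{NS}, even near a sphere. Equilibria carrying Killing fields were studied by Olshanskii \cite{Ols23}, and their stability was examined numerically by Nestler and Voigt \cite{NeVo23}. Lengeler \cite{Len18} proved asymptotic stability of Helfrich minimizers for a membrane without inertia in a surrounding Stokes fluid. That problem is a parabolic gradient flow.

Several of our tools come from other subjects. Averaging along rays and the compactness-uniqueness argument originate in control theory \cite{BLR92,Leb92}. Estimates of the type \eqref{decay} are central to the work of Chueshov and Lasiecka \cite{ChLa08}. The augmented energy belongs to the energy-momentum method \cite{SLM91}.

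\section{Energy, momentum and equilibria}
After rescaling we may take $\varrho=\beta=1$. A \emph{state} is a pair $(\Sigma,u)$ with $\dv_\Sigma u=0$, and with $\int_\Sigma(u|\nu)\,d\Sigma=0$ if the volume is constrained. Its energy and angular momentum are
$$
\sE=\frac12\int_\Sigma|u|^2\,d\Sigma+\sW(\Sigma),\qquad \sJ=\int_\Sigma x\times u\,d\Sigma .
$$

\begin{proposition}\label{pro:energy}
Along a classical solution of \eqref{NS} the constraints, the momentum $\int_\Sigma u\,d\Sigma$ and $\sJ$ are constant, and
\begin{equation}\label{diss}
\frac{d}{dt}\sE=-2\mu_s\int_\Sigma|\cD_\Sigma(u)|^2\,d\Sigma .
\end{equation}
\end{proposition}
\begin{proof}
Since $\dv_\Sigma u=0$, we have $\frac d{dt}\int_\Sigma\psi\,d\Sigma=\int_\Sigma D_t\psi\,d\Sigma$ for every function $\psi$. For every vector field $k$,
$$
\int_\Sigma(D_tu|k)\,d\Sigma=-\int_\Sigma\cT_\Sigma:\cD_\Sigma(k)\,d\Sigma-\int_\Sigma(\sW'+q)(k|\nu)\,d\Sigma .
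$$
The choice $k=u$ gives \eqref{diss}. For $k=a+\eta\times x$ the right side vanishes, because $\sW$ and the volume are invariant under rigid motions, and $(u|D_tk)=0$.
\end{proof}

By Galilean invariance we assume from now on that all states are \emph{centered}, that is, $\int_\Sigma x\,d\Sigma=\int_\Sigma u\,d\Sigma=0$.

Let $e$ be a unit vector. We denote by $\II(\Sigma)$ the inertia tensor of $\Sigma$ about its center of mass, and put
$$
I(\Sigma)=(\II(\Sigma)e|e),\qquad \sW_j(\Sigma)=\sW(\Sigma)+\frac{j^2}{2I(\Sigma)},\qquad j\ge0 .
$$
For a state with $(\sJ|e)=j$, expanding the square shows that
\begin{equation}\label{split}
\sE=\sW_j(\Sigma)+\frac12\int_\Sigma\Big|u-\frac{j}{I(\Sigma)}\,e\times x\Big|^2d\Sigma .
\end{equation}
An \emph{equilibrium}, or \emph{permanent rotation}, is a solution with $u=\omega\times x$ for a constant $\omega\in\R^3$, possibly zero. If $\Sigma$ is a surface of revolution about $\omega$, then the surface does not move and $u$ is a Killing field on it. We call $\Sigma$ \emph{infinitesimally rigid} if every $C^3$-field $k$ with $\cD_\Sigma(k)=0$ has the form $a+\eta\times x$. Closed surfaces with $K>0$ have this property, see \cite[Chapter 12]{Spi79}.

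\begin{proposition}\label{pro:equil}
\mbox{}
\begin{itemize}
\item[(a)] Let $\Sigma$ be centered and $\omega=je/I(\Sigma)$. The rotation of $\Sigma$ with angular velocity $\omega$ solves \eqref{NS} if and only if $\Sigma$ is a critical point of $\sW_j$ subject to the constraints. In this case $\sJ=\II(\Sigma)\omega=je$.
\item[(b)] A solution with $\cD_\Sigma(u)\equiv0$ whose surfaces are infinitesimally rigid is a permanent rotation.
\end{itemize}
\end{proposition}
\begin{proof}
(a) Put $\Phi(x)=\frac12|\omega\times x|^2$. Then $D_tu=-\nabla\Phi$. The tangential part of \eqref{NS} says that $\pi=\Phi+\lambda_1$ with a constant $\lambda_1$. With $\lambda_2=q$, the normal part becomes
\begin{equation}\label{EL}
\sW'-(\nabla\Phi|\nu)+\kappa\Phi+\lambda_1\kappa+\lambda_2=0 .
\end{equation}
The gradient of $\int_\Sigma\Phi\,d\Sigma$ is $(\nabla\Phi|\nu)-\kappa\Phi$, and $j^2/2I$ has the same first variation as $-\int_\Sigma\Phi\,d\Sigma$. So \eqref{EL} is the Euler-Lagrange equation of $\sW_j$. The vector $\sJ=\II\omega$ rotates with the surface and is constant, hence $\sJ=je$.

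(b) We have $u=\omega(t)\times x$ and $D_tu=\dot\omega\times x-\nabla\Phi$. By \eqref{NS} the tangential part of $\dot\omega\times x$ is a surface gradient. Its surface curl $2(\dot\omega|\nu)$ therefore vanishes on $\Sigma$, and $\dot\omega=0$.
\end{proof}

\section{Existence of solutions and damping}
For the rest of the paper we fix a smooth equilibrium $\Sigma_*$ with angular velocity $\omega_*=j_*e/I(\Sigma_*)$. If the volume is constrained, we assume that $\kappa_*$ is not constant. We also impose the following condition.
\begin{itemize}
\item[{\bf(G)}] There is no unit speed geodesic $\gamma:\R\to\Sigma_*$ with $L_*(\nu_*\times\dot\gamma)\equiv0$.
\end{itemize}

\begin{remark}
Along a geodesic violating (G) we have $K=0$, and $\nu_*\times\dot\gamma$ is constant, so that $\gamma$ is a plane curve. Thus (G) holds whenever $\{K=0\}$ contains no complete geodesic.
\end{remark}

\subsection{Transformation to a fixed surface}
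All function spaces, and the operators $\dv$, $\Delta$ and $\Def$ (the symmetrized covariant derivative), refer to $\Sigma_*$ unless a metric is indicated. We write $\Delta^{-1}$ for the inverse of $\Delta$ on functions of mean zero, extended by zero on constants. On $1$-forms, $\Delta$ is the Hodge Laplacian, taken nonpositive. It commutes with the Helmholtz projection $P_H$. From now on $|\cdot|_2$ and $\langle\cdot,\cdot\rangle$ denote the norm and inner product of $L_2(\Sigma_*)$.

We pass to a frame rotating with constant angular velocity $\omega$ near $\omega_*$, and let $w=u-\omega\times x$ be the relative velocity. This adds the force $\nabla\Phi-2\omega\times w$. In this frame we write the surface as a graph $\Gamma_h$, parameterized by $\Xi={\rm id}+h\nu_*$. We pull back all quantities by $\Xi$. The metric $g$, the area density $\vartheta$ and $\nu$ are smooth functions of $(x,h,\nabla h)$, while $L$ and $\kappa$ also depend on $\nabla^2h$. We use the letter $L$ for the second fundamental form as well. Define $V$, the vector fields $v,z_0,z$ and the $1$-form $b$ by
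$$
w=V\nu+d\Xi\,v,\qquad \partial_t\Xi=V\nu+d\Xi\,z_0,\qquad z=v-z_0,\qquad b=g(v,\cdot).
$$
By the Appendix, the rate of strain is $D=\Def_gb-VL$, and \eqref{NS} becomes
\begin{align}
&h_t=V/(\nu|\nu_*),\qquad \dv_gb=\kappa V,\label{kin}\\
&b_t+dp=f,\qquad f:=2\mu_s\dv_gD-\iota_zdb-2(\omega\times w|d\Xi),\label{tan}\\
&V_t+(z+v)\cdot\nabla V+\sW'=2\mu_sL:D-\kappa p-q+\ell .\label{nor}
\end{align}
Here $p=\pi-\Phi-\frac12|w|^2+b(z)$ and
$$
\ell=-L(v,v)+(\nabla\Phi-2\omega\times w|\nu)-\kappa\big(\Phi+\tfrac12|w|^2-b(z)\big).
$$

We take $U=(h,V,\sigma)$ with $\sigma=P_Hb$ as the unknown, and recover $b$ from
\begin{equation}\label{phi}
b=\sigma+d\phi,\qquad \phi=\phi(U):=\Delta_g^{-1}(\kappa V-\dv_g\sigma).
\end{equation}
Then \eqref{tan} is equivalent to
\begin{equation}\label{press}
\sigma_t=P_Hf,\qquad p=\Delta^{-1}\dv f-\phi_t+\lambda_1(t).
\end{equation}
We insert this in \eqref{nor}, with $\phi_t=\Delta_g^{-1}(\kappa V_t)+\partial_h\phi\,h_t+\partial_\sigma\phi\,\sigma_t$. The result has the form
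$$
(1-\kappa\Delta_g^{-1}\kappa)V_t+\lambda_1\kappa+q=\text{a function of }U .
$$
We supplement it by $\frac d{dt}\int\kappa V\vartheta=0$, and by $\frac d{dt}\int V\vartheta=0$ if the volume is constrained. The operator $1-\kappa\Delta_g^{-1}\kappa$ is a compact perturbation of the identity, and it is symmetric and positive definite in $L_2(g)$. Moreover $\kappa\not\equiv0$, and $\kappa,1$ are linearly independent if the volume is constrained. Hence $V_t$ and the multipliers are uniquely determined by $U$. We arrive at an evolution equation without side conditions,
\begin{equation}\label{evol}
U_t=F(U),
\end{equation}
which depends on the parameter $\omega$. It preserves $\int\kappa V\vartheta$ and, where required, $\int V\vartheta$. If these integrals vanish initially, as they do for a state, then \eqref{phi} gives $\dv_gb=\kappa V$, and \eqref{evol} is equivalent to \eqref{NS}. Equilibria with angular velocity $\omega$ are zeros $(\bar h,0,0)$ of $F$.

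With $H^r_\sigma=P_HH^r$ we set
$$
X_r=H^{r+2}\times H^r\times H^r_\sigma,\qquad Y_r=H^{r+2}\times H^r\times H^{r+1}_\sigma ,
$$
and denote the norms by $\|\cdot\|_r$ and $[\,\cdot\,]_r$, respectively. The linearization of $D$ at $U=0$ is $\Def\sigma+\sT V$, where
$$
\sT V:=\nabla^2\Delta^{-1}(\kappa_*V)-VL_* .
$$
This is a pseudodifferential operator of order zero. At a unit covector $n$ its principal symbol is $\kappa_*n\otimes n-L_*$. In the basis $n$, $\tau=\nu_*\times n$, this matrix has the diagonal entries $\pm L_*(\tau,\tau)$ and the off-diagonal entries $-L_*(n,\tau)$. Therefore $\sT^*\sT$ has the principal symbol
\begin{equation}\label{symbol}
m=2|L_*\tau|^2 .
\end{equation}

\begin{lemma}\label{lem:F}
Let $r\ge6$ be an integer and let $h$ be small in $C^2$. Then $F$ is a smooth map from $X_r$ to $X_{r-2}$, jointly with $\omega$. The last two components of \eqref{evol} read
$$
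V_t=-\Delta_g\kappa-(z+v)\cdot\nabla V+F_2(U),\qquad \sigma_t=F_3(U),
$$
where $(F_2,F_3)(U)=F^0(U)+F^1(h)\sigma$ with smooth maps
$$
F^0:X_r\to H^r\times H^{r-1},\qquad F^1:H^{r+2}\to\mathcal B(H^{r+1}_\sigma,H^r\times H^{r-1}).
$$
For $\omega=\omega_*$ we have, up to an operator that is bounded from $Y_{r-1}$ to $H^r\times H^{r-1}$,
\begin{equation}\label{lin}
\begin{aligned}
F_2'(0)U&=-2\mu_s\sT^*(\Def\sigma+\sT V)+\sQ_2h,\\
F_3'(0)U&=2\mu_sP_H\dv(\Def\sigma+\sT V).
\end{aligned}
\end{equation}
Here $\sQ_2$ is a differential operator of order two with smooth real coefficients.
\end{lemma}
\begin{proof}
For $l\ge2$ the space $H^l$ is an algebra. By elliptic regularity, $\phi:Y_l\to H^{l+2}$ is smooth, and it is linear in $(V,\sigma)$. The same then holds for $b:Y_l\to H^{l+1}$ and $D:Y_l\to H^l$. Since $X_r\subset Y_{r-1}$, the quantities $h_t,v,z,w,\ell\in H^r$ and $f\in H^{r-2}$ depend smoothly on $U\in X_r$. Hence so do $V_t\in H^{r-2}$ and the multipliers. This proves the first claim.

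We have $F_3=P_Hf$ and
$$
F_2=2\mu_sL:D-\kappa\Delta^{-1}\dv f+\kappa\phi_t+\ell-(\sW'-\Delta_g\kappa)-\lambda_1\kappa-q .
$$
The derivative $\phi'(U)$ maps $(h_t,V_t,\sigma_t)\in Y_{r-2}=H^r\times H^{r-2}\times H^{r-1}_\sigma$ to $H^r$. So in estimating $(F_2,F_3)$ in $H^r\times H^{r-1}$, the regularity $\sigma\in H^{r+1}$ is needed only for the part of $D$ that is linear in $\sigma$. This part enters $L:D$, $f$ and $\partial_\sigma\phi\,\sigma_t$ linearly, with coefficients depending only on $h$. This gives the splitting.

We now linearize at $0$. Since $\sT^*D=\kappa_*\Delta^{-1}\dv\dv D-L_*:D$, the viscous terms are those displayed in \eqref{lin}. The Coriolis terms are of lower order, because $(\omega\times w|\nu)$ involves only the tangential part of $w$. The linearization of $V_t$ is $-\Delta^2h$ up to an operator from $Y_{r-1}$ to $H^{r-2}$, so $\kappa\phi_t$ contributes $-\kappa_*^2\Delta h$ up to lower order. The variations of $\lambda_1$ and $q$ give smoothing operators of finite rank. All other terms are either quadratic in the velocity or smooth functions of $(x,h,\nabla h,\nabla^2h)$. The latter contribute to $\sQ_2$.
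\end{proof}

\subsection{The principal part}
Let $r=2k\ge6$. Let $U,\bar U\in X_{r+2}$ satisfy
\begin{equation}\label{small}
\|U\|_r+\|\bar U\|_{r+2}+|\omega-\omega_*|\le\delta ,
\end{equation}
where $\delta$ is small. A tilde marks differences, as in $\tU=U-\bar U$ and $\tilde\kappa=\kappa-\bar\kappa$. In this subsection and the next, time derivatives mean derivatives in the direction $(F(U),F(\bar U))$. Put
$$
A=\vartheta^{1/2}\Delta_g^k\tilde V,\qquad B=\vartheta^{1/2}\Delta_g^k\tilde\kappa,\qquad S=\Delta^k\tilde\sigma,\qquad \Theta=\Def S+\sT A ,
$$
and abbreviate $\rho=\delta[\tU]_r+[\tU]_{r-1}$. In $L_2$, the triple $\Psi=(A,B,S)$ differs from
$$
\Psi_0\tU:=\big(\Delta^k\tilde V,\ \Delta^k(\Delta+|L_*|^2)\tilde h,\ \Delta^k\tilde\sigma\big)
$$
by $O(\delta\|\tU\|_r)$. Elliptic regularity therefore gives
\begin{equation}\label{equiv}
\begin{gathered}
|\Psi|_2+|\tU|_2\simeq\|\tU\|_r,\qquad |\Psi|_2+|S|_{H^1}+|\tU|_2\simeq[\tU]_r,\\
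|A|_{H^{-1}}+|B|_{H^{-1}}+|S|_2\le C\rho .
\end{gathered}
\end{equation}
Let $\cL=\dv(g^{-1}d\,\cdot)$. This operator is symmetric in $L_2(\Sigma_*)$.

\begin{lemma}\label{lem:top}
There is a fixed real pseudodifferential operator $\sQ$ of order zero, with real principal symbol, such that
\begin{equation}\label{top}
\begin{aligned}
A_t&=-\cL B+a_1\cdot\nabla A-2\mu_s\sT^*\Theta+\sQ B+R_1,\\
B_t&=\cL A+a_2\cdot\nabla B+|L_*|^2A+R_2,\\
S_t&=2\mu_sP_H\dv\Theta+R_3 ,
\end{aligned}
\end{equation}
where $|a_1|_{C^1}+|a_2|_{C^1}\le C\delta$ and $|R_1|_2+|R_2|_2+|R_3|_{H^{-1}}\le C\rho$.
\end{lemma}
\begin{proof}
Put $a_1=-(z+v)$ and $a_2=z_0$, so that $|a_i|_{H^r}\le C\delta$. Lemma \ref{lem:F} and \eqref{kappa-t} give
\begin{align*}
\tilde V_t+\Delta_g\tilde\kappa-a_1\cdot\nabla\tilde V&=F_2(U)-F_2(\bar U)-(\Delta_g-\Delta_{\bar g})\bar\kappa+\tilde a_1\cdot\nabla\bar V,\\
\tilde\kappa_t-\Delta_g\tilde V-a_2\cdot\nabla\tilde\kappa&=|L|^2V-|\bar L|^2\bar V+(\Delta_g-\Delta_{\bar g})\bar V+\tilde a_2\cdot\nabla\bar\kappa,\\
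\tilde\sigma_t&=F_3(U)-F_3(\bar U).
\end{align*}
We estimate the right sides in $H^r$, $H^r$ and $H^{r-1}$. By the splitting in Lemma \ref{lem:F} and \eqref{small},
$$
F_i(U)-F_i(\bar U)=F_i'(0)\tU+O(\delta[\tU]_r),\qquad i=2,3 .
$$
The terms containing derivatives of $\bar V$ are $O(\delta\|\tU\|_r)$. So is $\tilde a_2\cdot\nabla\bar\kappa$, because $z_0$ vanishes to second order at $U=0$. The linearization of $g$ is $-2hL_*$. Hence $(\Delta_g-\Delta_{\bar g})\bar\kappa$ is a first order operator applied to $\tilde h$, up to $O(\delta\|\tU\|_r)$. Altogether, up to $O(\rho)$, the right sides are $F_2'(0)\tU$, $|L_*|^2\tilde V$ and $F_3'(0)\tU$, with $F_i'(0)$ as in \eqref{lin}.

Apply $\Lambda=\vartheta^{1/2}\Delta_g^k$ to the first two equations and $\Delta^k$ to the third. The coefficients of $\Lambda$ contain at most $r-1$ derivatives of $g$. Since $g$ is bounded in $H^{r+1}$ and $|g_t|_{H^{r-1}}\le C\delta$, the Leibniz rule shows that the commutators of $\Lambda$ with $\partial_t$ and with $a_i\cdot\nabla$ have norm $O(\delta)$ from $H^r$ to $L_2$. The same is true of $\Lambda-\Delta^k$. No commutator arises from the terms of highest order, since
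$$
\Lambda\Delta_g=(\vartheta^{1/2}\Delta_g\vartheta^{-1/2})\Lambda ,
$$
and $\vartheta^{1/2}\Delta_g\vartheta^{-1/2}-\cL$ is multiplication by a function of size $O(\delta)$. On the right sides we replace $\Lambda$ by $\Delta^k$. As $\Delta^k$ has a scalar principal symbol, moving it through the operators in \eqref{lin} costs $O([\tU]_{r-1})$. This yields \eqref{top} with $\sQ=\sQ_2\Delta^{-1}$.
\end{proof}

\subsection{A Lyapunov functional}
The next proposition is the only place where (G) is used.

\begin{proposition}\label{pro:lyap}
There are $c,C,\delta>0$ and a fixed symmetric operator $\mathsf M$, equal to a positive constant plus an operator of order $-1$, such that under \eqref{small} the functional $\cE=\langle\mathsf M\Psi,\Psi\rangle$ satisfies
$$
c\|\tU\|_r^2-C|\tU|_2^2\le\cE\le C\|\tU\|_r^2,\qquad \frac d{dt}\cE\le-c[\tU]_r^2+C|\tU|_2^2 .
$$
\end{proposition}
\begin{proof}
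We write $\doteq$ for equality up to $O(\rho[\tU]_r)$. By \eqref{equiv} and \eqref{top},
\begin{equation}\label{rough}
|A_t+\Delta B|_{H^{-2}}+|B_t-\Delta A|_{H^{-2}}\le C\rho .
\end{equation}

\emph{Step 1: dissipation.} Let $\mathsf K$ be the symmetric part of $(\sQ+|L_*|^2)\Delta^{-1}$. The two operators have the same principal symbol, because this symbol is real. Thus \eqref{rough} gives $\langle\mathsf KB,B_t\rangle\doteq\langle(\sQ+|L_*|^2)B,A\rangle$. Put
$$
\cE_1=\tfrac12\big(|A|_2^2+|B|_2^2+|S|_2^2-\langle\mathsf KB,B\rangle\big).
$$
In the derivative of $\cE_1$ the terms with $\cL$ cancel, and the transport terms are negligible after an integration by parts. Since $P_HS=S$, we obtain
\begin{equation}\label{E1}
\dot\cE_1\doteq-2\mu_s\langle\Theta,\sT A+\Def S\rangle=-2\mu_s|\Theta|_2^2 .
\end{equation}

\emph{Step 2: the tangential flow cannot compensate $\sT A$.} Let $\cE_2=\langle\sT\Delta^{-1}B,\Def S\rangle$. Then
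$$
\dot\cE_2\doteq\langle\sT A,\Theta-\sT A\rangle+2\mu_s\langle\sT\Delta^{-1}B,\Def P_H\dv\Theta\rangle ,
$$
and hence
\begin{equation}\label{E2}
\dot\cE_2\le-|\sT A|_2^2+C|\Theta|_2(|A|_2+|B|_2)+C\rho[\tU]_r .
\end{equation}

\emph{Step 3: equipartition.} For $\cE_3=\langle\sT^*\sT\Delta^{-1}A,B\rangle$, estimate \eqref{rough} gives
\begin{equation}\label{E3}
\dot\cE_3\doteq|\sT A|_2^2-|\sT B|_2^2 .
\end{equation}

\emph{Step 4: propagation.} Let $\varphi_t$ be the geodesic flow on the unit cotangent bundle of $\Sigma_*$, with generator $Z$. By (G), \eqref{symbol} and compactness, there are $t_0,c_0>0$ such that
$$
\bar m:=\frac1{2t_0}\int_{-t_0}^{t_0}m\circ\varphi_t\,dt\ge2c_0 .
$$
An integration by parts shows that
$$
\chi:=\frac1{2t_0}\int_0^{t_0}(t_0-t)(m\circ\varphi_t-m\circ\varphi_{-t})\,dt
$$
satisfies $Z\chi=\bar m-m$. Since $m$ is even in the covector, $\chi$ is odd. So there is a real, skew-symmetric operator $\sH$ of order $-1$ with principal symbol $i|\xi|^{-1}\chi(x,\xi/|\xi|)$. The commutator $\frac12[\Delta,\sH]$ has order zero and principal symbol $-Z\chi=m-\bar m$.

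We claim that
\begin{equation}\label{comm}
\big|[\cL-\Delta,\sH]\big|_{\mathcal B(L_2)}\le C|g-g_*|_{C^2}\le C\delta .
\end{equation}
Indeed, up to a first order operator, for which the bound is clear, $\cL-\Delta$ is a finite sum of terms $aP$. Here $P$ is a fixed differential operator of order two and $|a|_{C^2}\le C|g-g_*|_{C^2}$. We have
$$
[aP,\sH]=a[P,\sH]+[a,\sH P]-\sH[a,P].
$$
The first and last terms are bounded by $C|a|_{C^2}$. For the middle one we use Calder\'on's estimate: the commutator of a first order pseudodifferential operator with a function $a$ is bounded in $L_2$ by $C|a|_{C^1}$, see \cite[Section 3.6]{Tay91}.

Let $\cE_4=\langle\sH A,B\rangle$. As $\sH$ has order $-1$, only the terms with $\cL$ in \eqref{top} matter, and
$$
\dot\cE_4\doteq\langle\sH A,\cL A\rangle-\langle\sH\cL B,B\rangle
=\tfrac12\langle[\cL,\sH]A,A\rangle+\tfrac12\langle[\cL,\sH]B,B\rangle .
$$
By \eqref{comm} and G\aa rding's inequality for $\bar m$,
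\begin{equation}\label{E4}
\dot\cE_4\le|\sT A|_2^2+|\sT B|_2^2-c_0(|A|_2^2+|B|_2^2)+C\rho[\tU]_r .
\end{equation}

\emph{Step 5: conclusion.} Put $\cE=N\cE_1+2\cE_2+\cE_3+\cE_4$. When we add \eqref{E1}, \eqref{E2}, \eqref{E3} and \eqref{E4} with these weights, the terms $|\sT A|_2^2$ and $|\sT B|_2^2$ cancel. For $N$ large we get
$$
\dot\cE\le-\frac{c_0}2\big(|A|_2^2+|B|_2^2+|\Theta|_2^2\big)+C\rho[\tU]_r .
$$
Korn's inequality gives $|S|_{H^1}\le C(|\Theta|_2+|A|_2+|S|_2)$. The differential inequality now follows from \eqref{equiv} and interpolation, if $\delta$ is small. Finally, $\cE-\frac N2|\Psi|_2^2$ is the quadratic form of an operator of order $-1$. Together with \eqref{equiv} this gives the bounds for $\cE$.
\end{proof}

\subsection{The nonlinear problem}
Fix an even integer $s\ge10$. By a \emph{solution} on $[0,T]$ we mean a solution of \eqref{evol} in the class
$$
L_\infty((0,T);X_s)\cap C^1([0,T];X_{s-3}).
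$$
It is weakly continuous in $X_s$ and continuous in $X_{s-1}$. If it starts from a state, it is a classical solution of \eqref{NS}. A global solution of \eqref{NS} is one that has this form, up to a rotation, on each of a sequence of consecutive intervals covering $\R_+$.

\begin{theorem}\label{thm:local}
There are $C_*,\gamma>0$ such that for every $T>0$ there is $\delta>0$ with the following property. Let $\bar U=(\bar h,0,0)$ be a smooth zero of $F$, let $U_0\in X_s$, and suppose that
$$
|\bar h|_{C^{s+4}}+|\omega-\omega_*|+\|U_0\|_s\le\delta .
$$
Then \eqref{evol} has a unique solution on $[0,T]$ with $U(0)=U_0$, and $\tU=U-\bar U$ satisfies
\begin{align}
\|\tU(t)\|_s&\le C_*e^{C_*t}\|\tU(0)\|_s,\label{growth}\\
\|\tU(t)\|_s&\le C_*e^{-\gamma t}\|\tU(0)\|_s+C_*\max_{[0,t]}|\tU|_2 .\label{decay}
\end{align}
\end{theorem}
\begin{proof}
For $\varepsilon\in(0,1)$ consider
$$
U_t=F(U)-\varepsilon\Delta^2\tU,\qquad U(0)=U_0 .
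$$
Since $F$ loses only two derivatives, this is a semilinear parabolic equation in $X_s$. It has a local solution, which is smooth for $t>0$ and can be continued as long as $\|U\|_s$ stays small.

We use Proposition \ref{pro:lyap} with $r=s$. The new term contributes $-2\varepsilon\langle\mathsf M\Psi,\Psi'(U)\Delta^2\tU\rangle$ to $\dot\cE$. The product and composition inequalities in Sobolev spaces give, under \eqref{small},
$$
|\Psi-\Psi_0\tU|_{H^2}\le C\delta\|\tU\|_{s+2},\qquad |\Psi'(U)-\Psi_0|_{\mathcal B(X_{s-2},H^{-2})}\le C\delta .
$$
By the form of $\mathsf M$ and $\Psi_0$, we also have
$$
\langle\mathsf M\Psi_0\tU,\Psi_0\Delta^2\tU\rangle\ge c\|\tU\|_{s+2}^2-C|\tU|_2^2 .
$$
So the new contribution is at most $C|\tU|_2^2$. As long as \eqref{small} holds, we therefore have, uniformly in $\varepsilon$,
$$
\dot\cE+2\gamma\cE\le C|\tU|_2^2,\qquad \frac d{dt}|\tU|_2^2\le C\|\tU\|_s^2 .
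$$
The first inequality gives \eqref{decay}. For large $C'$ the quantity $\cE+C'|\tU|_2^2$ is equivalent to $\|\tU\|_s^2$, and Gronwall's lemma gives \eqref{growth}. If the data are small enough in terms of $T$, then \eqref{growth} keeps \eqref{small} valid, and the regularized solutions exist on $[0,T]$. They are bounded in $X_s$, and their time derivatives are bounded in $X_{s-4}$. A subsequence converges in $C([0,T];X_{s-1})$ as $\varepsilon\to0$. The limit is a solution, and the estimates hold by weak lower semicontinuity.

If a second solution agrees with this one up to some time, then both are small in $X_{s-2}$ for a while afterwards. Proposition \ref{pro:lyap} with $r=s-4$ applies to the pair, and Gronwall's lemma shows that they continue to agree.
\end{proof}

\section{Global existence, stability, examples}
Let $\cG=\{Q\in SO(3):Q\omega_*=\omega_*\}$, and let $\cN$ be the space of functions $(\eta\times x|\nu_*)$ with $\eta$ in the Lie algebra of $\cG$. If $U$ represents a state, we write $Q\cdot U$ for the representation of the state rotated by $Q$. We let $\dist(\Sigma,u)$ be the infimum of $\|U\|_s$ over all $U$ that represent, with $\omega=\omega_*$, a rotation of $(\Sigma,u)$ by an element of $\cG$. The equilibrium is called \emph{stable} if for every $\varepsilon>0$ there is $\delta>0$ such that each state with $\dist(\Sigma_0,u_0)<\delta$ generates a unique global solution, and
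$$
\dist(\Sigma(t),u(t))<\varepsilon\qquad\text{for all }t\ge0 .
$$
We denote the energy and the angular momentum of the equilibrium by $\sE_*$ and $\sJ_*$.

\begin{lemma}\label{lem:gauge}
Let $\bar U=(\bar h,0,0)$, let $U$ represent a state, and let $|\bar h|_{C^{s+4}}+\|U\|_s$ be small.
\begin{itemize}
\item[(a)] For $Q\in SO(3)$ near $1$ we have $\|Q\cdot U-\bar U\|_s\le C(\|U-\bar U\|_s+|Q-1|)$.
\item[(b)] There is $Q\in\cG$ such that the first component of $Q\cdot U-\bar U$ is orthogonal to $\cN$ and
$$
|Q-1|+\|Q\cdot U-\bar U\|_s\le C_0\|U-\bar U\|_s ,
$$
with a fixed constant $C_0\ge1$. If $\cN=\{0\}$, we may take $Q=1$.
\item[(c)] If $h\perp\cN$ is small and $\Gamma_h=Q\Sigma_*$ with $Q\in\cG$, then $h=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Pi$ be the nearest point projection onto $\Sigma_*$ and $d_*$ the signed distance. Put $\zeta=d_*-\bar h\circ\Pi$, so that $\zeta\circ\Xi=h-\bar h$. The height function $h_Q$ of $Q\Gamma_h$ is given by
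$$
h_Q-\bar h=(\zeta\circ Q\Xi)\circ(\Pi\circ Q\Xi)^{-1}.
$$
Here $\Pi\circ Q\Xi$ is a diffeomorphism close to the identity in $H^{s+2}$. Composition with its inverse is uniformly bounded in $H^{s+2}$ and in $H^s$. The new relative velocity is $Qw+(Q\omega-\omega)\times Q\Xi$, composed with the same inverse. This proves (a).

The map sending $Q\in\cG$ to the projection of $h_Q-\bar h$ onto $\cN$ is $C^1$-close to the same map for $h=\bar h=0$, which is a submersion at $Q=1$. So (b) follows from the inverse function theorem and (a). For (c), note that $\cG$ is compact, so the orbit $\cG\Sigma_*$ is, near $\Sigma_*$, a smooth manifold of graphs with tangent space $\cN$.
\end{proof}

From now on we fix $T\ge1$ with $C_0C_*e^{-\gamma T}\le\frac14$.

\subsection{Stability of minimizers}
We call $\Sigma_*$ a \emph{strict local minimizer} if $\sW_{j_*}(\Gamma_h)>\sW_{j_*}(\Sigma_*)$ whenever $h$ is small in $C^4$, $\Gamma_h$ has the same constraints as $\Sigma_*$, and $\Gamma_h$ is not a translate of a surface in $\cG\Sigma_*$.

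\begin{theorem}\label{thm:global}
Let $\Sigma_*$ be a strict local minimizer satisfying {\rm(G)}. Then the equilibrium is stable. In particular, every solution starting close to it exists globally. For these solutions $\cD_\Sigma(u(t))\to0$ uniformly as $t\to\infty$. If $K>0$ on $\Sigma_*$, then all their limit points as $t\to\infty$ are permanent rotations.
\end{theorem}
\begin{proof}
We take $\omega=\omega_*$ and $\bar U=0$. Let $\varepsilon>0$ be small. For $\eta>0$ let $\mathcal O_\eta$ be the set of all $U$ with $\|U\|_s\le\varepsilon$ and $h\perp\cN$ that represent a state with $\sE\le\sE_*+\eta$, whose constraints and angular momentum are within $\eta$ of those of the equilibrium. We claim that for some $\eta>0$ every solution starting in $\mathcal O_\eta$ satisfies
\begin{equation}\label{return}
C_0\|U(T)\|_s\le\varepsilon .
\end{equation}
Otherwise there are solutions $U_n$ that start in $\mathcal O_{1/n}$ and violate \eqref{return}. By \eqref{growth}, a subsequence converges in $C([0,T];X_{s-1})$ to a solution $U$. This solution has the constraints and the angular momentum of the equilibrium, and its energy is at most $\sE_*$. By \eqref{split} and strict minimality, $\Gamma_{h(t)}\in\cG\Sigma_*$ and $w(t)=0$ for all $t$. So $h$ is constant in time, and $h=0$ by Lemma \ref{lem:gauge}(c). Hence $\max_{[0,T]}|U_n|_2\to0$, and \eqref{decay} gives
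$$
\limsup_{n\to\infty}C_0\|U_n(T)\|_s\le\varepsilon/4 .
$$
This contradiction proves the claim.

Rotations in $\cG$ leave the energy, the constraints and $|\sJ-\sJ_*|$ unchanged. By \eqref{return}, Proposition \ref{pro:energy} and Lemma \ref{lem:gauge}(b), a solution that starts in $\mathcal O_\eta$ therefore lies in $\mathcal O_\eta$ again at time $T$, after such a rotation. By iteration it is global, and \eqref{growth} yields $\dist(\Sigma(t),u(t))\le C_*e^{C_*T}\varepsilon$ for all $t$. Every state with sufficiently small distance can be rotated into $\mathcal O_\eta$. This proves stability.

Let $t_n\to\infty$. Along a subsequence, the solution on $[t_n,t_n+1]$ converges as above to a solution on $[0,1]$. The energy is bounded below, so \eqref{diss} shows that the limit has $\cD_\Sigma(u)\equiv0$. This gives the second assertion. If $K>0$ on $\Sigma_*$, the limit surfaces also have $K>0$, and Proposition \ref{pro:equil}(b) applies.
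\end{proof}

\subsection{Exponential convergence and instability}
By the \emph{second variation} we mean that of $\sW_{j_*}$ at $\Sigma_*$, subject to the constraints. Its kernel contains $\cN'=\cN+\{(a|\nu_*):a\in\R^3\}$. We use two further conditions.
\begin{itemize}
\item[{\bf(N)}] The kernel of the second variation equals $\cN'$.
\item[{\bf(R)}] If $j_*=0$, every Killing field of $\Sigma_*$ has the form $a+\eta\times x$. If $j_*>0$, the surface $\Sigma_*$ is infinitesimally rigid.
\end{itemize}
Both (G) and (R) hold if $K>0$. For $j_*=0$, condition (R) also holds for every surface of revolution, since a closed surface with two independent Killing fields has constant curvature.

If $j_*=0$ and $\Sigma_*$ is not a sphere, we call a state \emph{admissible} when $\sJ=0$. In all other cases every state is admissible.

\begin{theorem}\label{thm:conv}
Assume {\rm(G)}, {\rm(N)} and {\rm(R)}.
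\begin{itemize}
\item[(a)] There is $\varepsilon>0$ such that for every admissible state with $\dist(\Sigma_0,u_0)<\varepsilon$ the following alternative holds. Either the energy of the solution falls below $\sE_*-\varepsilon$ in finite time, or the solution is global and converges exponentially to a permanent rotation with the same constraints and angular momentum. The convergence takes place in $X_s$, in the frame of the limiting rotation.
\item[(b)] If the second variation is nonnegative, then the equilibrium is stable, and the second alternative holds for all admissible states close to it.
\item[(c)] If the second variation takes a negative value, then the equilibrium is unstable.
\end{itemize}
\end{theorem}
\begin{proof}
\emph{Step 1: the limit.} We may assume that the initial state is represented by some $U_0$ with $\|U_0\|_s\le C\varepsilon$ and that $\sJ=je$. For $j_*>0$ this is achieved by a small rotation and Lemma \ref{lem:gauge}(a). For $j_*=0$ we choose $e$ accordingly.

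Consider the Lagrange equations for $\sW_j$ on graphs with $h\perp\cN'$, where the constraints take the values they have for $\Sigma_0$. The linearization of this system at $\Sigma_*$ is symmetric and elliptic, hence Fredholm of index zero, and it is injective by (N). The implicit function theorem provides a locally unique solution that depends smoothly on the parameters. By admissibility, $\cN'$ is generated by symmetries of $\sW_j$, so the solution is critical with respect to all constrained variations. After a translation we obtain a centered equilibrium $\Gamma_{\bar h}$ with angular velocity $\omega=je/I(\Gamma_{\bar h})$. It has the same constraints and angular momentum as the initial state. Moreover, $\bar h\to0$ in $C^\infty$ and $\omega\to\omega_*$ as $\varepsilon\to0$.

We work in the frame given by $\omega$. Let $\bar U=(\bar h,0,0)$, and let $\bar\sE$ be its energy. The rotations supplied by Lemma \ref{lem:gauge}(b) fix $\omega$, because either $\omega$ is parallel to $\omega_*\ne0$, or $\omega=0$, or $\cN=\{0\}$. Since $\Gamma_{\bar h}$ is critical, \eqref{split} shows that
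\begin{equation}\label{quad}
|\sE-\bar\sE|\le C\|\tU\|_s^2
\end{equation}
for all nearby states with these constraints and this angular momentum.

\emph{Step 2: an observability inequality.} We claim that there are $C_1,\delta_1>0$ with the following property. If $U$ is a solution as in Step 1, $\tilde h(0)\perp\cN$, and $|\bar h|_{C^{s+4}}+|\omega-\omega_*|+\|\tU(0)\|_s\le\delta_1$, then
\begin{equation}\label{obs}
C_0^2\|\tU(T)\|_s^2\le\tfrac14\|\tU(0)\|_s^2+C_1\big(\sE(0)-\sE(T)\big).
\end{equation}
Suppose that \eqref{obs} fails for $U_n,\bar U_n,\omega_n$ with $C_1=n$ and $\delta_1=1/n$. Put $\epsilon_n=\|\tU_n(0)\|_s$. By \eqref{growth} we have $\epsilon_n>0$, the dissipated energy is $o(\epsilon_n^2)$, and $\tU_n/\epsilon_n$ is bounded in $X_s$ with time derivative bounded in $X_{s-2}$. A subsequence converges in $C([0,T];X_{s-1})$ to a solution $(h,V,\sigma)$ of the equations linearized at the equilibrium. Let $w$ be its velocity field on $\Sigma_*$. Then $\cD_{\Sigma_*}(w)=0$ and $h(0)\perp\cN$. The variation $h(t)$ preserves the constraints and the center of mass to first order. Since $\sJ=\II\omega+\int x\times w$, the conservation laws also give
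\begin{equation}\label{linmom}
\int_{\Sigma_*}w\,d\Sigma=0,\qquad \II'[h]\,\omega_*+\int_{\Sigma_*}x\times w\,d\Sigma=0 ,
\end{equation}
where $\II'$ is the first variation of $\II$. In Steps 3 and 4 we show that the limit vanishes. Then $\max_{[0,T]}|\tU_n|_2=o(\epsilon_n)$, and \eqref{decay} gives $C_0\|\tU_n(T)\|_s\le(\frac14+o(1))\epsilon_n$. This contradicts the failure of \eqref{obs}.

\emph{Step 3: the case $j_*=0$.} By the linearization of \eqref{tan}, the tangential part of $y=w_t$ is a gradient. So the tangential part of $\nabla_\Sigma y$ is symmetric. It vanishes, because $\cD_{\Sigma_*}(y)=0$. In local coordinates this means that $\partial_iy=\alpha_i\nu_*$. The tangential part of $\partial_1\partial_2y=\partial_2\partial_1y$ reads
$$
\alpha_2\,\partial_1\nu_*=\alpha_1\,\partial_2\nu_* ,
$$
so $\alpha_1=\alpha_2=0$ wherever $K\ne0$. As a solution of the analytic elliptic equation \eqref{EL}, the surface $\Sigma_*$ is real analytic \cite{Mor58}. Since $K>0$ somewhere, the set $\{K\neq0\}$ is dense. Thus $y$ is constant on $\Sigma_*$, and $y=0$ by \eqref{linmom}.

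It follows that the linearized pressure is constant in space, and the linearization of \eqref{nor} says that $h(t)$ lies in the kernel of the second variation. By (N) and the condition on the center of mass, $h(t)\in\cN$. Hence $V=h_t=(\eta\times x|\nu_*)$ for some $\eta$, and $w-\eta\times x$ is a Killing field of $\Sigma_*$. By (R), $w$ is an infinitesimal rigid motion, and \eqref{linmom} forces $w=0$. Then $h=h(0)$ lies in $\cN$ and is orthogonal to $\cN$, so $h=0$.

\emph{Step 4: the case $j_*>0$.} By (R) and \eqref{linmom}, $w=\eta(t)\times x$. The curl of $\omega_*\times(\eta\times x)$ is $\omega_*\times\eta$. So the exterior derivative of the linearization of \eqref{tan} gives $(\dot\eta+\omega_*\times\eta|\nu_*)=0$ on $\Sigma_*$, that is, $\dot\eta=\eta\times\omega_*$. The second identity in \eqref{linmom} reads
\begin{equation}\label{linJ}
\II'[h]\,\omega_*+\II\eta=0 .
\end{equation}
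We differentiate it in time. Since $h_t=(\eta\times x|\nu_*)$ generates a rotation, we have $\II'[h_t]\,\omega_*=\eta\times\II\omega_*-\II(\eta\times\omega_*)$. We obtain $\eta\times\sJ_*=0$. Thus $\eta=\alpha e$, and $\alpha$ is constant.

Now $w_t+2\omega_*\times w=-\nabla(\alpha|\omega_*||e\times x|^2)$, and $\alpha|\omega_*||e\times x|^2$ is the variation of $\Phi$ that corresponds to the variation $\alpha e$ of $\omega$. As in the proof of Proposition \ref{pro:equil}(a), it follows that $(h(t),\alpha e)$ solves the linearization of \eqref{EL} with respect to the surface and $\omega$. The $e$-component of \eqref{linJ} says that $\alpha$ is the variation of $j_*/I$ in the direction $h(t)$. So $h(t)$ lies in the kernel of the second variation, and $h(t)\in\cN$ as before. Elements of $\cN$ do not change $I$. Hence $\alpha=0$, $w=0$ and $h=h(0)=0$.

\emph{Step 5: proof of (a).} At each time $nT$ we rotate the solution by some $Q_n$ according to Lemma \ref{lem:gauge}(b). Let $d_n$ be the value of $\|\tU\|_s$ after this rotation, and let $e_n=\sE(nT)-\bar\sE$. As long as $d_n$ is small, the solution extends to $[nT,(n+1)T]$, and \eqref{obs} gives
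\begin{equation}\label{rec}
d_{n+1}^2\le\tfrac14d_n^2+C_1(e_n-e_{n+1}).
\end{equation}
Suppose that the energy never falls below $\sE_*-\varepsilon$. Then \eqref{rec} yields $d_n^2\le d_0^2+C\varepsilon$. If $\varepsilon$ is small, the iteration never stops, and the solution is global. The sequence $e_n$ is nonincreasing and bounded, so $d_n\to0$ by \eqref{rec}. By \eqref{quad}, $e_n\to0$ and $0\le e_n\le Cd_n^2$. The numbers $f_n=d_n^2+C_1e_n$ therefore satisfy
$$
f_{n+1}\le f_n-\tfrac34d_n^2\le(1-c)f_n .
$$
So $d_n$ decays exponentially. By \eqref{growth} and Lemma \ref{lem:gauge}(b), the same is true of $|Q_n-1|$, and the products $Q_n\cdots Q_0$ converge exponentially to some $Q_\infty$. Lemma \ref{lem:gauge}(a) and \eqref{growth} now show that $\|Q_\infty\cdot U(t)-\bar U\|_s$ decays exponentially.

\emph{Step 6: proof of (b) and (c).} If the second variation is nonnegative, then by (N) and G\aa rding's inequality it is $H^2$-coercive on the orthogonal complement of $\cN'$. For $h$ small in $C^2$, the remainder in the second order Taylor expansion of the Lagrangian is $o(|h|_{H^2}^2)$. So $\Sigma_*$ is a strict local minimizer, and Theorem \ref{thm:global} gives stability. Stability excludes the first alternative in (a) for data close enough to the equilibrium.

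If the second variation takes a negative value, there are smooth centered surfaces $\Sigma_0$, arbitrarily close to $\Sigma_*$ and with the same constraints, such that $\sW_{j_*}(\Sigma_0)<\sE_*$. Put $u_0=j_*I(\Sigma_0)^{-1}e\times x$. This state is admissible, its energy is less than $\sE_*$, and $j=|\sJ|\ge j_*$. At fixed constraints, the critical value $\bar\sE$ from Step 1 has the derivative $j/I\ge0$ with respect to $j$. Hence $\sE(0)<\sE_*\le\bar\sE$, and the solution cannot converge to $\bar U$. By (a) its energy falls below $\sE_*-\varepsilon$, so it leaves a fixed neighborhood of the equilibrium.
\end{proof}

\subsection{Spheres and tori}

\begin{example}
Let $q=0$, and let $\Sigma_*$ be a sphere of radius $R$ at rest, so that $\kappa_*=-2/R$. Up to terms that are quadratic in the trace-free part of $L$, we have $\sW'=\Delta_\Sigma\kappa+\frac12\kappa_0\kappa(\kappa-\kappa_0)$. The second variation is therefore given by $(\Delta-\kappa_0/R)(\Delta+2/R^2)$ on functions of mean zero. On spherical harmonics of degree $l\ge1$ it has the eigenvalue
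$$
R^{-4}(l-1)(l+2)\big(l(l+1)+\kappa_0R\big),
$$
and $l=1$ corresponds to $\cN'$. Conditions (G) and (R) hold, and every state is admissible.

If $\kappa_0R>-6$, in particular for $\kappa_0=0$, the sphere is stable, and every nearby solution is global and converges exponentially. By the local uniqueness in Step 1, the limit surface is invariant under rotations about $\sJ$. So the limit is a fixed surface of revolution carrying the Killing field $\omega\times x$, and it is determined by the initial area and angular momentum.

If $\kappa_0R<-6$ and $-\kappa_0R$ is not of the form $l(l+1)$, the sphere is unstable. On a fixed surface, by contrast, all equilibria are stable \cite{PSW21}.
\end{example}

\begin{example}
Let $\kappa_0=0$, let the volume be constrained, and let $\Sigma_*$ be a compact conformal image of the Clifford torus, at rest. We use the following known facts.
\begin{itemize}
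\item These surfaces are exactly the minimizers of $\sW$ among embedded tori \cite{MaNe14}.
\item Up to similarity they form a one-parameter family that starts at a torus of revolution. Away from the starting point, the ratio ${\rm volume}/{\rm area}^{3/2}$ has positive derivative along this family \cite{MeMe22,YuCh22}.
\item The kernel of the unconstrained second variation has dimension eight and is generated by conformal transformations \cite{Wei78}.
\end{itemize}
By the first two facts, $\Sigma_*$ is a strict local minimizer. It is a Dupin cyclide: it has no umbilics, and each principal curvature is constant along its own lines of curvature. A geodesic violating (G) would cross the lines of curvature of one family at points where the corresponding principal curvature vanishes. Then $K$ would vanish on an open set, which is impossible on a closed analytic surface. So (G) holds. By Theorem \ref{thm:global}, all these toroidal vesicles are stable, and all nearby solutions are global.

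Suppose now that $\Sigma_*$ is not a torus of revolution. The differentials of area and volume are independent on the eight-dimensional kernel, by the second fact and by scaling. The constrained kernel thus has dimension six, which gives (N). Stereographic projection shows that the metric of $\Sigma_*$ is a constant multiple of
$$
(1-a\cos\theta_1-a'\cos\theta_2)^{-2}(d\theta_1^2+d\theta_2^2),\qquad aa'\ne0 .
$$
A Killing field is conformal for the flat metric, so it has constant coefficients. It also annihilates the conformal factor, so it is zero. Hence (R) holds. By Theorem \ref{thm:conv}, every nearby solution with zero angular momentum comes to rest at an exponential rate.
\end{example}

\appendix
\section{}
We record the geometric identities behind \eqref{kin}--\eqref{nor}. For background see \cite[Chapter 2]{PrSi16}. Let $w=V\nu+v$ with $v$ tangential, and let $\cT$ be a symmetric tangential tensor. Then
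$$
\cD_\Sigma(w)=\Def_gv-VL,\qquad \dv_\Sigma w=\dv_gv-\kappa V,\qquad \dv_\Sigma\cT=\dv_g\cT+(\cT:L)\nu .
$$
If a parameterization moves with velocity $\partial_t\Xi=V\nu+d\Xi\,z_0$, then
\begin{equation}\label{kappa-t}
\kappa_t=\Delta_gV+|L|^2V+z_0\cdot\nabla\kappa .
\end{equation}

\begin{lemma}
In the notation of Section 3.1,
\begin{align*}
(D_tw|\nu)&=V_t+(z+v)\cdot\nabla V+L(v,v),\\
(D_tw|d\Xi)&=b_t+\iota_zdb+d\big(b(z)-\tfrac12|w|^2\big).
\end{align*}
\end{lemma}
\begin{proof}
Since $w=\partial_t\Xi+d\Xi\,z$, the material derivative is $D_t=\partial_t+z\cdot\nabla$. From $(D_t\nu|\partial_i\Xi)=-(\nu|\partial_iw)$ we get $D_t\nu=-\nabla_\Sigma V-Lv$. The first formula follows from $(D_tw|\nu)=D_tV-(w|D_t\nu)$.

Next, $b_i=(w|\partial_i\Xi)$, and therefore
\begin{align*}
\partial_tb_i&=(D_tw-z^l\partial_lw|\partial_i\Xi)+\big(w\big|\partial_i(w-z^l\partial_l\Xi)\big)\\
&=(D_tw|\partial_i\Xi)+\tfrac12\partial_i|w|^2-z^l\partial_lb_i-b_l\partial_iz^l .
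\end{align*}
The last two terms are the negative of the Lie derivative of $b$ along $z$, which equals $\iota_zdb+d(b(z))$.
\end{proof}

\end{document}
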